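\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Dual Prym varieties and the moduli of abelian fivefolds with a point of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the moduli space of principally polarized abelian fivefolds with a point of order two is rationally connected, as are the moduli spaces for the polarizations $(1,1,1,1,2)$ and $(1,2,2,2,2)$. The main step is a lower bound of $20/3$ for the slope of an effective divisor on a common covering of these spaces. It is obtained from a locus of dual Prym varieties of codimension two.
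\end{abstract}

\section{Introduction}

The Kodaira dimension of the moduli space $\A_g$ of principally polarized complex abelian varieties has now been determined for every $g$. The space is unirational for $g\le 5$, the last case being due to Donagi \cite{Don}, Mori and Mukai \cite{MM} and Verra \cite{Ver}. It is of general type for $g\ge 7$ by the work of Tai, Freitag and Mumford (see \cite{MumK}). Dittmann, Salvati Manni and Scheithauer \cite{DSS} found a bicanonical form on $\A_6$, and a recent preprint of Wang \cite{Wang} shows that its Kodaira dimension is zero.

The same problem for other polarizations, or with a level structure, is largely open (see \cite{HS} for a survey). Tai \cite{Tai} proved that all polarizations give varieties of general type when $g\ge 16$. In the opposite direction there are parametrizations for abelian surfaces of small degree, Kanev's unirationality theorems for threefolds of type $(1,1,d)$ with $d\le 4$ \cite{Kan1}, \cite{Kan2}, and the unirationality for fourfolds of type $(1,2,2,2)$ which follows from \cite{BCV} and \cite{IM}. Dimension five is the last in which $\A_g$ is uniruled, and here we know of no earlier example of a uniruled Siegel modular variety other than $\A_5$.

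We shall treat three such varieties. One is the moduli space $\mathcal{RA}_5$ of principally polarized fivefolds with a point of order two, a covering of $\A_5$ of degree $1023$ which is familiar from Schottky--Jung theory \cite{DonS}. The other two, isomorphic by duality, are the moduli spaces for the polarizations $(1,1,1,1,2)$ and $(1,2,2,2,2)$. All are quotients of the moduli space $\A$ of fivefolds of type $(1,1,1,1,2)$ with a basis for the kernel of the polarization. Our main result, Theorem \ref{main}, is that {\it $\A$, and hence each of these spaces, is rationally connected.}

The natural examples of such fivefolds are the duals of Prym varieties of double covers of genus four curves with four branch points. They depend on only $13$ of the $15$ moduli, so they do not give a parametrization. They do, however, control the divisors. Let $\lambda$ be the Hodge class and $\Delta$ the boundary divisor described in Section \ref{boundary}. We prove that an effective divisor of class $a\lambda-b\Delta$ satisfies
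$$a\ge \frac{20}{3}\,b,$$
whereas the canonical class is $6\lambda-\Delta$. To do so we take all the double covers of the curves in a pencil on a cubic surface. A prime divisor of smaller slope has such negative degree on this family that it must be singular along the Prym locus. On the other hand the normal bundle of the locus has {\it positive} degree on the family, and this contradicts Kawamata's subadjunction formula. We then show that $\Delta$ is rationally connected, and combine the two facts by means of a theorem of Campana and P\u aun.

Some of these ideas have precedents. Grushevsky and Salvati Manni \cite{GS} bounded the slope of $\A_5$ by summing over all the unramified double covers of a curve, and its exact value was found in \cite{FGSV}. The closest work to ours is \cite{Wang}, where pencils on Nikulin surfaces force modular forms to vanish to high order along the Prym locus in $\A_6$. There the normal bundle is negative, and the argument is completed with the help of an explicit modular form. The use of a boundary divisor to pass from uniruledness to rational connectedness goes back to Bruno and Verra \cite{BV}.

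\section{The moduli space}
\subsection{Polarizations and points of order two}\label{pol}

Let $\Lambda$ be a lattice of rank $10$ with a skew form $\langle\,\,,\,\,\rangle$ of type $(1,1,1,1,2)$. If $A$ is a polarized abelian variety with $H_1(A,\Z)\cong\Lambda$, then the kernel of the polarization $A\rightarrow A^{\vee}$ is $\Lambda^*/\Lambda\cong\Z_2\times\Z_2$. By a {\it level structure} we mean a basis $k_1,k_2$ of this kernel. The group $Sp(\Lambda)$ permutes these bases transitively, since it contains the group $SL(2,\Z)$ of the last summand. The moduli space of such abelian varieties with level structure is therefore the irreducible $15$-dimensional variety
$$\A=\Gamma\backslash\HH_5,$$
where $\HH_5$ is the Siegel upper half-space and $\Gamma\subset Sp(\Lambda)$ is the subgroup acting trivially on $\Lambda^*/\Lambda$.

Forgetting the basis maps $\A$ onto $\A_5(1,1,1,1,2)$, which is isomorphic to $\A_5(1,2,2,2,2)$ under $A\mapsto A^{\vee}$ \cite{BL}. The quotient $A/\langle k_1\rangle$ is principally polarized and the image of $k_2$ is a point of order two on it. This defines a finite map from $\A$ onto the irreducible variety $\mathcal{RA}_5$.

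A variety will be called {\it rationally connected} if two general points of a smooth projective model can be joined by a rational curve. The property passes to the image of a dominant rational map, so it is enough to study $\A$.

\subsection{The boundary}\label{boundary}

We need only part of the toroidal boundary (see \cite{AMRT}, \cite{MumK} for the construction). Call $v\in\Lambda$ {\it unimodular} if $\langle v,\Lambda\rangle=\Z$. If $\langle v,w\rangle=1$, then $\Lambda$ is the orthogonal sum of $\Z v+\Z w$ and a lattice $\Lambda'$ of type $(1,1,1,2)$. Since $Sp(\Lambda')$ is transitive on level structures, the unimodular vectors form a single $\Gamma$-orbit. Relative to this decomposition write the period matrix as
$$\tau=\begin{pmatrix}\tau'&z\\ z^T&\sigma\end{pmatrix},\qquad q=e^{2\pi i\sigma}.$$
The transvection $T_v(x)=x+\langle x,v\rangle v$ acts by $\sigma\mapsto\sigma\pm1$. Adjoining the points with $q=0$ gives a quasi-projective orbifold
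$$U=\A\cup\Delta$$
with local charts $(\tau',z,q)$. The divisor $\Delta$ is irreducible. It is the moduli space of abelian fourfolds of type $(1,1,1,2)$ with a level structure and a point $\pm z$.

No element of $\Gamma$ except $\pm1$ fixes a divisor in $\HH_5$, for an automorphism with eigenvalues $\zeta_i$ acts on the cotangent space with eigenvalues $\zeta_i\zeta_j$, $i\le j$. The only elements which fix $q=0$ pointwise are $\pm T_v^k$. So the orbifold structure of $U$ is trivial outside codimension two. The Hodge bundle $E$ extends to $U$, and $\Omega^1_U(\log\Delta)\cong\Sym^2E$. Thus, with $\lambda=c_1(E)$,
\begin{equation}
K_U+\Delta=6\lambda.
\label{canon}
\end{equation}

When we need a manifold we use the neat normal subgroup $\Gamma(4)\subset\Gamma$ acting trivially on $\Lambda/4\Lambda$. It defines a Galois covering $\tilde U\rightarrow U$ with group $G=\Gamma/\pm\Gamma(4)$, where $\tilde U$ is an open set in a smooth projective toroidal compactification. Its reduced boundary $\tilde\Delta$ has local equation $q^{1/4}=0$, and $\Omega^1_{\tilde U}(\log\tilde\Delta)$ is again $\Sym^2E$.

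\subsection{Divisor classes}

\begin{prp}\label{integer}
Any divisor $D$ on $U$ has class $a\lambda-b\Delta$ in $H^2(U,\Q)$, for unique integers $a$ and $b$.
\end{prp}
\begin{prf}
By Borel's theorem \cite{Bor} (see \cite{Tsh} for the range), an arithmetic subgroup of $Sp(2g,\Q)$ has second Betti number one when $g\ge3$. So $H^2(\A,\Q)=\Q\lambda$, and since $\Delta$ is irreducible, $\lambda$ and $\Delta$ span $H^2(U,\Q)$.

Now take Lefschetz pencils of plane cubics, of quadric sections of a smooth cubic surface, and of cubic sections of a smooth quadric. The degree of the Hodge bundle and the number of nodal fibres are respectively
$$(1,12),\qquad (4,33),\qquad (4,34).$$
Multiply the Jacobians by a fixed abelian variety with level structure, of type $(1,1,1,2)$ in the first case and $(2)$ in the others. The monodromy at a nodal fibre is $T_v$ with $v$ unimodular. We therefore get maps from $\PP^1$ to the orbifold $U$ which meet $\Delta$ transversally at the nodal fibres. Since the charts are smooth, $\OO(D)$ pulls back to a line bundle on $\PP^1$, and its degree in the three cases is $a-12b$, $4a-33b$ and $4a-34b$. These integers determine $a$ and $b$ and show that both are integers.
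\end{prf}

\section{Prym varieties}
\subsection{The dual variety}\label{dual}

Let $C$ be a smooth curve of genus $g$, and $p:\tilde C\rightarrow C$ a double cover with involution $\iota$, branched over four distinct points $B=p_1+\dots+p_4$. It is defined by one of the $2^{2g}$ line bundles $\eta$ with $\eta^2\cong\OO(B)$. Moving $p_1$ around a loop multiplies $\eta$ by the corresponding point of order two in $J(C)$. It follows that the space of covers with {\it labelled} branch points is irreducible, and the same is true with six branch points.

The Prym variety $P$ is the image of $1-\iota$ on $J(\tilde C)$, and has dimension $g+1$. We shall use its dual
$$P^{\vee}=J(\tilde C)/p^*J(C).$$
The lattice of $P^{\vee}$ is the quotient of $H_1(\tilde C,\Z)$ by the invariant classes. The map $1-\iota:P^{\vee}\rightarrow P$ is a polarization, whose skew form is given in terms of the intersection form by
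\begin{equation}
\langle x,y\rangle=(x,y-\iota y).
\label{form}
\end{equation}

Its kernel is described by signs at the fixed points, as in Mumford \cite{MumP} and Hitchin \cite[Section 4.3]{Hit}. It consists of the line bundles $L$ of degree zero with $\iota^*L\cong L$, modulo pull-backs from $C$. The involution lifts to such an $L$, uniquely up to sign, and acts as $-1$ over some subset $I$ of the four ramification points $\tilde p_i$. Then $L$ is the product of a pull-back and $\OO(\sum_{i\in I}\tilde p_i)$, so $I$ has an even number of elements. The kernel is thus the group of even subsets modulo complementation, which is $\Z_2\times\Z_2$.

Hence $P^{\vee}$ has type $(1,\dots,1,2)$, and labelling the branch points provides a level structure
$$k_1=\tilde p_1-\tilde p_2,\qquad k_2=\tilde p_1-\tilde p_3.$$
For $g=4$ we obtain a point of $\A$. We shall use $g=3$ later to describe $\Delta$.

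\subsection{Nodal curves}\label{nodal}

Let $M\subset\overline{\mathcal M}_{4,4}$ be the open set of pointed curves $(C,p_1,\dots,p_4)$ such that $C$ is an irreducible complete intersection of a quadric and a cubic in $\PP^3$, with at most one node, and the four points span $\PP^3$. We allow ourselves to delete closed subsets of codimension at least two from $M$. In particular we delete the pointed curves with automorphisms. Then $M$ is a smooth variety of dimension $13$, and the nodal curves form a smooth divisor $\partial$, locally defined by the smoothing parameter $t$ of the node.

Let $R\rightarrow M$ be the normalization of $M$ in the covering of degree $2^8$ given by the choice of $\eta$. Near $\partial$ the vanishing cycle is non-separating, so exactly half of the double covers are trivial over it. The Dehn twist fixes these and interchanges the others in pairs. Thus $R$ is smooth, and there are two kinds of divisor over $\partial$, as in the unramified case \cite{FL}.

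Along the first, $\partial_1$, the map $R\rightarrow M$ is unramified. The limit of $\eta$ is a line bundle with $\eta^2\cong\OO(B)$, and $\tilde C$ has two nodes, each with parameter $t$. Let $c$ and $\iota c$ be their vanishing cycles. In the lattice of $P^{\vee}$ we have $\iota c=-c$, so by (\ref{form}) the monodromy is
$$x\mapsto x+(x,c)c+(x,\iota c)\iota c=x+\langle x,c\rangle c.$$
Because the cover is ramified, the complement of the two cycles is connected. There is therefore a class $x$ with $(x,c)=1$ and $(x,\iota c)=0$, and $c$ is unimodular. So the period map extends across $\partial_1$ and takes it to $\Delta$, with $q$ equal to $t$ times a unit.

Along the second, $\partial_2$, a local equation is $s=0$ where $s^2=t$. Here $\tilde C$ has one node, with parameter $s$. Its vanishing cycle is invariant, so the monodromy on $P^{\vee}$ is trivial and the period map extends with values in $\A$. The normalization $C'$ of $C$ has genus three, with points $p_5,p_6$ over the node. The normalization of $\tilde C$ is the double cover of $C'$ defined by a square root $\eta'$ of $\OO(B+p_5+p_6)$.

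We now have a map $R\rightarrow U$ under which $\Delta$ pulls back to $\partial_1$, and $E$ to the bundle of anti-invariant differentials on $\tilde C$. The monodromy defines a $G$-covering $\tilde R\rightarrow R$, unramified except along $\partial_1$ where it extracts the fourth root of $t$. So $\tilde R$ is smooth, and the period map lifts to a $G$-equivariant morphism
$$\varphi:\tilde R\rightarrow\tilde U$$
for which $\varphi^*\tilde\Delta$ is the reduced divisor over $\partial_1$. Since $R$ is irreducible, $G$ permutes the components of $\tilde R$ transitively.

\subsection{The period map}

The points $p_i$ do not lie on a canonical divisor, so by Riemann--Roch every non-zero section of $\OO_C(B)$ has divisor $B$. This is reduced and does not contain the node. Squaring a section, we deduce that
\begin{equation}
H^0(C,\eta)=0\,\,\mbox{ outside }\partial_2,\qquad H^0(C',\eta'(-p_5-p_6))=0\,\,\mbox{ on }\partial_2.
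\label{vanish}
\end{equation}

\begin{prp}\label{immersion}
After deleting from $M$ a closed subset of codimension at least two, $\varphi$ is an immersion.
\end{prp}
\begin{prf}
First take a point outside $\partial_2$, and let $\omega$ be the dualizing sheaf of $C$. On logarithmic forms the codifferential of the period map is the multiplication
\begin{equation}
\Sym^2H^0(C,\omega\eta)\rightarrow H^0(C,\omega^2(B)).
\label{mult}
\end{equation}
This is the usual formula for smooth curves, and it holds on $\partial_1$ by continuity. As $\varphi$ is transverse to $\tilde\Delta$, it is enough to show that (\ref{mult}) is surjective. The two spaces have dimensions $15$ and $13$.

If $\zeta\subset C$ has length two then $H^1(C,\omega\eta\otimes I_{\zeta})$ is dual to ${\rm Hom}(I_{\zeta},\eta^{-1})$. A non-zero homomorphism would be an isomorphism, since the degrees agree, and the inclusion $I_{\zeta}\subset\OO$ would then contradict (\ref{vanish}). So $\omega\eta$ embeds $C$ in $\PP^4$ with degree $8$, and we must show that it does not lie on three independent quadrics.

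Suppose it does. If the quadrics meet in a curve, then by degree $C$ is their complete intersection and has arithmetic genus five, which is false. Otherwise the third quadric contains a component of the quartic surface defined by the first two, and this surface is reducible or non-reduced. Then $C$ lies on an irreducible surface of degree at most three which spans $\PP^4$. Such a surface is a smooth cubic scroll or the cone over a twisted cubic.

On the minimal resolution of the surface let $H$ be the hyperplane class and $F$ the ruling, so that the canonical class is $-2H+F$. The strict transform of $C$ has class $mH+nF$ with $3m+n=8$, and arithmetic genus $(m-1)(14-3m)/2$. On the scroll this equals $4$, so $m=2$. Then $\omega$ is pulled back from the base of the ruling, whereas it is very ample. On the cone, $n$ is the multiplicity of $C$ at the vertex, so $0\le n\le2$ and hence $m=n=2$. The vertex is then the node and the strict transform has genus three, while the formula gives four. This proves that (\ref{mult}) is surjective.
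\vskip .25cm
Now take a point of $\partial_2$. The fibre of $E$ is $H^0(C',K_{C'}\eta')$, and the codifferential of the period map restricted to $\partial_2$ is
$$\Sym^2H^0(C',K_{C'}\eta')\rightarrow H^0(C',K_{C'}^2(B+p_5+p_6)).$$
A line bundle of degree $2g+1$ is normally generated \cite{MumQ}, and $K_{C'}\eta'$ has degree $7$. So this map is surjective, and its kernel is the three-dimensional space of quadrics $Q$ containing $C'\subset\PP^4$.

For the remaining direction we use the variational formula of Fay and Yamada \cite{Fay}, \cite{Yam}. When a node formed from points $x,y$ is opened with parameter $s$, the derivative at $s=0$ of the periods, evaluated on holomorphic differentials $\alpha,\beta$ of the normalization, is a non-zero constant times $\alpha(x)\beta(y)+\alpha(y)\beta(x)$. The codifferential therefore takes $Q$ to a non-zero multiple of $Q(p_5,p_6)\,ds$, where we regard $Q$ as a bilinear form. It remains to show that for a general cover, some $Q$ has $Q(p_5,p_6)\ne0$.

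The covers of genus three curves with six labelled branch points form an irreducible space, on which the labels can be permuted. If the claim were false we would have $Q(p_i,p_j)=0$ for all $i,j$ and all $Q$. But $\eta'$ is a general line bundle of degree three, so $H^0(C',K_{C'}\eta'^{-1})=0$, which says that the six points span $\PP^4$. Every $Q$ would then be zero, a contradiction. So $\varphi$ can fail to be an immersion only over a proper closed subset of $\partial$, and we delete this.
\end{prf}

\section{The slope}
\subsection{A pencil on a cubic surface}\label{pencil}

Take $p_1,\dots,p_4$ to be the coordinate points of $\PP^3$. The cubics and quadrics through them form spaces $\PP^{15}$ and $\PP^5$. Let $V\subset\PP^{15}\times\PP^5$ be the open set of pairs whose intersection is an irreducible curve with at most one node, smooth at the $p_i$. The map from $V$ to the moduli stack $\overline{\mathcal M}_{4,4}$ is smooth, because the canonical embedding and its equations extend to any deformation of the curve.

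A Lefschetz pencil of quadric sections of a smooth cubic surface has twelve base points, and four of them span $\PP^3$. Its members are irreducible, since a canonically embedded curve has no separating node. After a choice of coordinates it is therefore a line in $V$ of the form $\{{\rm point}\}\times\ell$. So a general line of this form lies in $V$, and it misses any given closed subset of codimension two. We obtain complete curves $\ell\rightarrow M$ passing through a general point of $M$, whichever subsets of codimension two have been deleted.

Let $\tilde\ell$ be the normalization of $\ell\times_M\tilde R$. It may be disconnected. For a line bundle or divisor on $\tilde R$, or one pulled back to $\tilde R$, define $\deg$ to be its total degree on $\tilde\ell$ divided by the degree of $\tilde\ell\rightarrow\ell$. Every component of $\tilde\ell$ covers $\ell$, so for general $\ell$ no component lies in a given divisor. Hence {\it an effective divisor on $\tilde R$ has $\deg\ge0$.}

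The total space of the pencil is the cubic surface blown up at twelve points. It has Euler characteristic $21$, so there are $21+12=33$ nodal fibres, and by Section \ref{nodal}
\begin{equation}
\deg\Delta=\deg\partial_1=\frac{33}{2},\qquad\deg\partial_2=\frac{33}{4}.
\label{delta}
\end{equation}
The relative dualizing sheaf $\omega$ is the sum of the hyperplane class and a fibre. So its direct image has degree $4$, and $\omega\cdot\omega=15$. The marked points trace out four exceptional curves, whose sum we also call $B$. Then $\omega\cdot B=4$ and $B\cdot B=-4$.

We apply Mumford's relation $12\lambda=\kappa+\delta$ to the curves $\tilde C$. Their dualizing sheaf is numerically the pull-back of $\omega+B/2$, so $\kappa=2(15+4-1)=36$. Their nodes give $\delta=2\deg\partial_1+\deg\partial_2=165/4$. The Hodge bundle of $\tilde C$ thus has degree $103/16$, and subtracting $4$ for the invariant part leaves
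\begin{equation}
\deg E=\frac{39}{16}.
\label{lambda}
\end{equation}

\begin{prp}\label{degrees}
(i) The normal bundle of $\varphi$ has positive degree:
$$\deg(K_{\tilde R}-\varphi^*K_{\tilde U})=\frac18.$$
(ii) On $\tilde R$, the bundle $\Sym^2E$ has a $G$-invariant filtration whose successive quotients are line bundles with $\deg\le1$.
\end{prp}
\begin{prf}
(i) The bundle $\Omega^1_M(\log\partial)$ is the direct image of $\omega^2(B)$. By Grothendieck--Riemann--Roch its degree is
$$4+\frac12(2\omega+B)\cdot(\omega+B)=23.$$
Its determinant pulls back to $K_R+\partial_1+\partial_2$, so $\deg(K_R+\partial_1)=59/4$. This last class pulls back to $K_{\tilde R}+\varphi^*\tilde\Delta$, while $K_{\tilde U}+\tilde\Delta=6\lambda$. The required degree is
$$\frac{59}{4}-6\cdot\frac{39}{16}=\frac18.$$

(ii) Let $L_i$ be the cotangent line of $\tilde C$ at $\tilde p_i$. Its square is the cotangent line of $C$ at $p_i$, so $\deg L_i=1/2$. Evaluation of differentials gives a map
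$$E\rightarrow L_1\oplus\dots\oplus L_4.$$
The cokernel on a fibre injects into $H^1(C,\omega\eta(-B))$, or over $\partial_2$ into $H^1(C',K_{C'}\eta'(-B))$. These are the duals of the spaces in (\ref{vanish}), so the map is surjective. Its kernel is a line bundle $L_0$ of degree $39/16-2=7/16$. Hence $\Sym^2E$ is filtered with quotients $L_iL_j$ for $0\le i\le j\le4$. The filtration is $G$-invariant because it is defined by vanishing at the labelled points.
\end{prf}

\begin{rmk}
The choice of surface matters. For a pencil on a quadric there are $34$ nodal fibres, and the same calculation gives $-3/4$ for the degree of the normal bundle.
\end{rmk}

\subsection{The inequality}

We need the subadjunction formula of Kawamata \cite{Kaw}, in the form proved by Fujino and Hashizume \cite[Theorems 1.2 and 1.10]{FH}. Let $D$ be an effective $\Q$-divisor on a smooth projective variety $Y$. Suppose that $W$ is a log canonical centre of codimension two. This means that $(Y,D)$ is log canonical at the generic point of $W$ and that some divisor over $Y$ with discrepancy $-1$ has centre $W$. If $\nu:W^{\nu}\rightarrow Y$ is the normalization of $W$, then
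\begin{equation}
\nu^*(K_Y+D)-K_{W^{\nu}}\,\mbox{ is $\R$-linearly equivalent to an effective divisor.}
\label{sub}
\end{equation}
More precisely, it is the sum of an effective divisor and the direct image of a semi-ample divisor from a birational model.

\begin{thm}\label{slope}
An effective divisor on $U$ of class $a\lambda-b\Delta$ satisfies $3a\ge20b$.
\end{thm}
\begin{prf}
The inequality is additive and holds for $\Delta$, so we may take a prime divisor $D\ne\Delta$. The boundary of the Satake compactification has codimension five, so there is a complete curve in $\A$ not contained in $D$. Since $\lambda$ is positive on it, $a\ge0$. By Proposition \ref{integer} we may therefore assume that $a,b$ are integers with $b\ge1$.

We claim that $\deg D\ge-1$. The pull-back $\tilde D$ of $D$ to $\tilde U$ is reduced and $G$-invariant. It therefore has the same multiplicity $m$ at the image of a general point of each component of $\tilde R$.

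If $m=0$ then $\varphi^*\tilde D$ is effective and $\deg D\ge0$.

If $m=1$, the defining section of $\OO(\tilde D)$ vanishes on $\varphi(\tilde R)$, so its derivative is well defined there. Regarded as a logarithmic form, it is a $G$-invariant section of $\Sym^2E\otimes\varphi^*\OO(\tilde D)$ which is non-zero on every component of $\tilde R$. Take the smallest term of the filtration in Proposition \ref{degrees} which contains it. We get a section of some $L_iL_j\otimes\varphi^*\OO(\tilde D)$, non-zero on one component and hence by invariance on all. So $\deg D\ge-1$.

If $m\ge2$, let $Y$ be a smooth projective compactification of $\tilde U$, and denote the closure of the divisor also by $\tilde D$. Let $W$ be the closure of the image of a component $R_0$ of $\tilde R$. By Proposition \ref{immersion} it has codimension two. Let $c$ be the log canonical threshold of $\tilde D$ at the generic point of $W$. It is independent of $R_0$, and $0<c\le2/m\le1$. If $c<1$ then, since $\tilde D$ is reduced, a divisor which computes the threshold has centre $W$. If $c=1$ then $m=2$, and the blow-up of $W$ has discrepancy $-1$. In both cases $W$ is a log canonical centre of $(Y,c\tilde D)$.

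The map $R_0\rightarrow W^{\nu}$ is dominant and unramified with normal target, so it is \'etale. Pulling back (\ref{sub}) to each component, we find that $\varphi^*(K_{\tilde U}+c\tilde D)-K_{\tilde R}$ is equivalent to an effective divisor. By Proposition \ref{degrees}, $c\deg D\ge1/8$. This proves the claim.

From (\ref{delta}) and (\ref{lambda}) the claim reads
$$\frac{39}{16}a-\frac{33}{2}b\ge-1,$$
or $39a\ge264b-16$. If $3a\le20b-1$ then $39a\le260b-13$, and so $4b\le3$. This is impossible since $b\ge1$.
\end{prf}

\begin{rmk}
In terms of modular forms, a non-zero form of weight $k$ for $\Gamma$ which is divisible by $q^b$ has $k\ge20b/3$. In particular $\Gamma$ has no cusp forms of weight at most six.
\end{rmk}

\section{The boundary divisor}
\subsection{The cube}\label{cube}

We now turn to $\Delta$, and to double covers of a curve $C$ of genus three with four labelled branch points. Bardelli, Ciliberto and Verra \cite{BCV} proved that a general abelian fourfold of type $(1,2,2,2)$ is the Prym variety of such a cover. By Section \ref{dual} the duals $P^{\vee}$ then dominate the irreducible moduli space of fourfolds of type $(1,1,1,2)$ with level structure. In particular $P^{\vee}$ is simple for a very general cover. We have to parametrize the cover together with a point of $P^{\vee}$, and for this we use a ramified form of Recillas' trigonal construction \cite{Rec} (compare \cite{KL}).

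Let ${\mathcal H}$ be the space of such covers of a plane quartic $C$, together with a map $f:C\rightarrow\PP^1$ of degree three. Since $f$ is projection from a point of $C$ followed by a choice of coordinate, ${\mathcal H}$ is irreducible of dimension $10+1+3=14$. We restrict to the open set where $f$ has ten simple branch points, and the values $t_i=f(p_i)$ are distinct from these, from each other and from $\infty$.

Over a general $t\in\PP^1$ the six points of $\tilde C$ fall into three pairs. Think of them as the faces of a cube, with $\iota$ interchanging opposite faces. The eight vertices, the four diagonals and the two inscribed tetrahedra define coverings $\hat X$, $X$ and $T$ of $\PP^1$. A vertex is determined by its diagonal and its tetrahedron, so $\hat X$ is the normalization of $X\times_{\PP^1}T$. The actions on diagonals and tetrahedra identify the symmetry group of the cube with $S_4\times\Z_2$.

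At $t_i$ the monodromy is a reflection in a plane parallel to a face. These reflections are the elements which act as a double transposition on the diagonals and interchange the tetrahedra. At the other ten points it is a reflection in a plane through two opposite edges. These are the elements which act as a transposition on the diagonals and preserve the tetrahedra. So $T$ is the elliptic curve
\begin{equation}
u^2=(t-t_1)(t-t_2)(t-t_3)(t-t_4).
\label{ell}
\end{equation}

The construction can be reversed. Suppose that $X\rightarrow\PP^1$ has degree four and monodromy group $S_4$, with double transpositions at $t_1,\dots,t_4$ and transpositions at ten other points. Together with (\ref{ell}) it defines a representation in the symmetry group of the cube. The faces and the pairs of opposite faces then give $\tilde C\rightarrow C\rightarrow\PP^1$. This is a point of ${\mathcal H}$, from which we recover $X$.

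\subsection{The tetragonal curve}\label{tetra}

Take distinct numbers $t_1,\dots,t_4$ and linear forms $y_1,\dots,y_4$ on $\C^3$, any three of which are independent. After clearing denominators the equation
\begin{equation}
\sum_{i=1}^4\frac{y_i^2}{t-t_i}=0
\label{surface}
\end{equation}
defines a surface $S\subset\PP^1\times\PP^2$ of bidegree $(3,2)$. The fibre over $t_i$ is the double line $y_i=0$, and $S$ is smooth at a general point of this line. Any other fibre is the restriction of a non-degenerate form on $\C^4$ to a hyperplane, so it is a reduced conic. If $\sum a_iy_i=0$ is the linear relation, the discriminant of this conic vanishes only where $\sum a_i^2(t-t_i)=0$. So the general fibre is smooth, and $S$ is reduced and irreducible with isolated singularities.

For a quadratic form $w$ on $\C^3$ and constants $b_i$, consider
\begin{equation}
w+\sum_{i=1}^4\frac{b_iy_i^2}{t-t_i}.
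\label{system}
\end{equation}
By (\ref{surface}) it has no poles on $S$, and so is a section of $\OO_S(0,2)$. It vanishes on $S$ precisely when it is the left hand side of (\ref{surface}) multiplied by a polynomial of degree at most one in $t$. These sections therefore form a space of dimension $10-2=8$, and define a linear system ${\mathfrak d}\cong\PP^7$. It contains the pull-backs of all conics, so it has no base points.

\begin{prp}\label{normal}
A general curve $X\in{\mathfrak d}$ defines a point of ${\mathcal H}$, and as $t_i$, $y_i$ and $X$ vary these points are dense in ${\mathcal H}$.
\end{prp}
\begin{prf}
By Bertini's theorem $X$ is smooth and irreducible. Adjunction gives $K_X\cong\OO_X(1,1)$, of degree $4+6=10$, so $X$ has genus six. It meets the line over $t_i$ in two distinct points, and the monodromy there is a double transposition. On any other fibre ${\mathfrak d}$ cuts out the full system of conics. So a general $X$ is transverse to the singular reduced fibres, and has at worst a single simple tangency with each smooth fibre, since anything worse has codimension two. By Riemann--Hurwitz there are $18-8=10$ such tangencies.

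The monodromy group of $X\rightarrow\PP^1$ is normal in that of the whole family over $\PP^1\times{\mathfrak d}$. The latter is $S_4$, because every divisor of degree four occurs on a fixed smooth fibre. A normal subgroup containing a transposition is all of $S_4$. So by Section \ref{cube}, $X$ defines a point of ${\mathcal H}$.

The data $(t_i,y_i,X)$ depend on $4+12+7=23$ parameters, and $23-\dim GL(3)=14$. It is therefore enough to show that the covering $X\rightarrow\PP^1$ determines the $y_i$ up to signs and the action of $GL(3)$.

We have $h^0(\OO_X(1,0))=2$, for otherwise Clifford's theorem would factor the covering through a hyperelliptic map, contrary to the monodromy. By Riemann--Roch, $\OO_X(0,1)=K_X(-1,0)$ has three sections. The image of $X$ in $\PP^2$ is not a line, since it contains four points of a smooth conic. So the map to $\PP^2$ is determined up to a projective transformation. The two points over $t_i$ then determine $y_i$ up to a scalar.

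Finally suppose that $X$ also satisfies $\sum c_iy_i^2/(t-t_i)=0$. This is a section of the form (\ref{system}) which vanishes both on $X$ and on the fibre $t=\infty$, so it vanishes on $S$. It is then a constant multiple of the left hand side of (\ref{surface}), and all the $c_i$ are equal. This fixes the scalars up to signs and a common factor.
\end{prf}

\subsection{Adding a point}

\begin{prp}\label{rcboundary}
The divisor $\Delta$ is rationally connected.
\end{prp}
\begin{prf}
We use the theorem of Graber, Harris and Starr \cite{GHS} that a fibration with rationally connected base and general fibre is rationally connected.

The hypersurface (\ref{ell}), in the variables $t_1,\dots,t_4,t,u$, is rational because its equation is linear in $t_1$. The curve $T$ has an origin $(t_1,0)$, so $\Sym^4T$ is a $\PP^3$-bundle over $T$. Put $\hat S=S\times_{\PP^1}T$. The general fibre of $\Sym^4\hat S\rightarrow\Sym^4T$ is a product of four conics. It follows that the space of all $(t_i,y_i,\xi)$ with $\xi\in\Sym^4\hat S$ is rationally connected.

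Take the open set where the images in $S$ of the four points of $\xi$ impose independent conditions on ${\mathfrak d}$. The curves $X\in{\mathfrak d}$ through them form a $\PP^3$-bundle $\Xi$ over this set, and $\Xi$ is rationally connected.

For a general $X$, the curve $\hat X$ is irreducible, because monodromy $S_4$ prevents $X\rightarrow\PP^1$ from factoring through $T$. Four general points of $\hat X$ have distinct images in $\PP^2$ which are not collinear, so they already impose independent conditions on conics. Hence $\Xi$ is birational to the space of $(t_i,y_i,X)$ together with a point of $\Sym^4\hat X$.

A vertex of the cube lies on three faces $x_1,x_2,x_3\in\tilde C$. Sending it to the class of $\sum(x_j-\iota x_j)$ defines a map $\hat X\rightarrow P\rightarrow P^{\vee}$. The values in $P$ at two adjacent vertices differ by a class $2(x-\iota x)$, which is non-zero for general $x\in\tilde C$. So the map is not constant. When $P^{\vee}$ is simple, the image curve generates it and the sum map $\Sym^4\hat X\rightarrow P^{\vee}$ is surjective. By Proposition \ref{normal} and the theorem of \cite{BCV}, the resulting rational map from $\Xi$ to $\Delta$ is dominant.
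\end{prf}

\section{Rational connectedness}

Two general results are needed. First, any smooth projective variety $Y$ has a maximal rationally connected fibration $Y\dashrightarrow Z$ (see \cite{Kol}), where we may take $Z$ smooth and projective, and $Z$ is a point precisely when $Y$ is rationally connected. If $\dim Z>0$ then $Z$ is not uniruled \cite{GHS}, and so $K_Z$ is pseudo-effective \cite{BDPP}.

The second is the theorem of Campana and P\u aun \cite[Theorem 1.3]{CP}. If $\Sigma$ is a reduced divisor on $Y$ with simple normal crossings and $K_Y+\Sigma$ is pseudo-effective, then every torsion-free quotient of $\Omega^1_Y(\log\Sigma)$ has pseudo-effective determinant.

\begin{thm}\label{main}
The moduli space $\A$ is rationally connected. So are $\mathcal{RA}_5$, $\A_5(1,1,1,1,2)$ and $\A_5(1,2,2,2,2)$.
\end{thm}
\begin{prf}
Let $U_0\subset U$ be the open set where the orbifold structure is trivial. Its complement has codimension at least two. Choose a smooth projective compactification $Y$ of $U_0$ in which the complement of $U_0\setminus\Delta$ is a divisor $\Sigma$ with simple normal crossings. One component of $\Sigma$ is the closure $\bar\Delta$ of $\Delta\cap U_0$.

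The variety $U_0\setminus\Delta$ has a finite unramified covering which is open in $\Gamma(4)\backslash\HH_5$, and the latter is of logarithmic general type \cite{MumH}. So $K_Y+\Sigma$ is big.

On the other hand $K_Y+\Sigma-\bar\Delta$ is not pseudo-effective. For let $H$ be an ample divisor on $Y$, giving the class $a_0\lambda-b_0\Delta$ on $U$. If $K_Y+\Sigma-\bar\Delta$ were pseudo-effective, then by (\ref{canon}) there would be an effective $\Q$-divisor on $U$ of class
$$(6+\epsilon a_0)\lambda-(1+\epsilon b_0)\Delta$$
for every rational $\epsilon>0$. For small $\epsilon$ this contradicts Theorem \ref{slope}.

Now let $\pi:Y\dashrightarrow Z$ be the maximal rationally connected fibration, and suppose that $k=\dim Z>0$. The map is regular outside codimension two. So $\pi^*K_Z$ is defined on $Y$, and it is pseudo-effective. Let ${\mathcal F}\subset\Omega^1_Y(\log\Sigma)$ be the saturated subsheaf of rank $k$ generated by the pull-backs of one-forms. There is a non-zero homomorphism $\pi^*K_Z\rightarrow\det{\mathcal F}$.

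By Proposition \ref{rcboundary}, $\bar\Delta$ does not dominate $Z$. Near the image of a general point of $\bar\Delta$ we can therefore choose coordinates $z_1,\dots,z_k$ with $\pi^*z_1=q^eh$, where $e\ge1$. Then
$$\pi^*dz_1=q^e\Big(eh\frac{dq}{q}+dh\Big)$$
vanishes along $\bar\Delta$ as a logarithmic form, and hence so does $\pi^*(dz_1\wedge\dots\wedge dz_k)$. Thus $\det{\mathcal F}-\bar\Delta-\pi^*K_Z$ is effective, and $\det{\mathcal F}-\bar\Delta$ is pseudo-effective.

By the theorem of Campana and P\u aun, $K_Y+\Sigma-\det{\mathcal F}$ is also pseudo-effective (it is zero if $k=15$). Adding the two shows that $K_Y+\Sigma-\bar\Delta$ is pseudo-effective, a contradiction. So $Z$ is a point and $\A$ is rationally connected. The other three spaces are images of $\A$ by Section \ref{pol}.
\end{prf}

\begin{rmk}
It follows that all four spaces have Kodaira dimension $-\infty$, and that their smooth projective models are simply connected and carry no non-zero holomorphic forms of positive degree. The proof does not produce a parametrization, and we do not know whether they are unirational.
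\end{rmk}

\begin{thebibliography}{99}

\bibitem{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai, {\it Smooth compactification of locally symmetric varieties}, Math. Sci. Press, Brookline (1975).

\bibitem{BCV} F.~Bardelli, C.~Ciliberto and A.~Verra, Curves of minimal genus on a general abelian variety, {\it Compositio Math.} {\bf 96} (1995), 115--147.

\bibitem{BL} C.~Birkenhake and H.~Lange, An isomorphism between moduli spaces of abelian varieties, {\it Math. Nachr.} {\bf 253} (2003), 3--7.

\bibitem{Bor} A.~Borel, Stable real cohomology of arithmetic groups II, in {\it Manifolds and Lie groups}, Progr. Math. {\bf 14}, Birkh\"auser (1981), 21--55.

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, {\it J. Algebraic Geom.} {\bf 22} (2013), 201--248.

\bibitem{BV} A.~Bruno and A.~Verra, ${\mathcal M}_{15}$ is rationally connected, in {\it Projective varieties with unexpected properties}, de Gruyter (2005), 51--65.

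\bibitem{CP} F.~Campana and M.~P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, {\it Publ. Math. IH\'ES} {\bf 129} (2019), 1--49.

\bibitem{DSS} M.~Dittmann, R.~Salvati Manni and N.~Scheithauer, Harmonic theta series and the Kodaira dimension of $\A_6$, {\it Algebra Number Theory} {\bf 15} (2021), 271--285.

\bibitem{Don} R.~Donagi, The unirationality of $\A_5$, {\it Ann. of Math.} {\bf 119} (1984), 269--307.

\bibitem{DonS} R.~Donagi, Big Schottky, {\it Invent. Math.} {\bf 89} (1987), 569--599.

\bibitem{FGSV} G.~Farkas, S.~Grushevsky, R.~Salvati Manni and A.~Verra, Singularities of theta divisors and the geometry of $\A_5$, {\it J. Eur. Math. Soc.} {\bf 16} (2014), 1817--1848.

\bibitem{FL} G.~Farkas and K.~Ludwig, The Kodaira dimension of the moduli space of Prym varieties, {\it J. Eur. Math. Soc.} {\bf 12} (2010), 755--795.

\bibitem{Fay} J.~D.~Fay, {\it Theta functions on Riemann surfaces}, Lecture Notes in Math. {\bf 352}, Springer (1973).

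\bibitem{FH} O.~Fujino and K.~Hashizume, Adjunction and inversion of adjunction, {\it Nagoya Math. J.} {\bf 249} (2023), 119--147; arXiv:2105.14531.

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr, Families of rationally connected varieties, {\it J. Amer. Math. Soc.} {\bf 16} (2003), 57--67.

\bibitem{GS} S.~Grushevsky and R.~Salvati Manni, The Prym map on divisors, and the slope of $\A_5$ (with an appendix by K.~Hulek), arXiv:1107.3094.

\bibitem{Hit} N.~J.~Hitchin, Langlands duality and $G_2$ spectral curves, {\it Q. J. Math.} {\bf 58} (2007), 319--344.

\bibitem{HS} K.~Hulek and G.~K.~Sankaran, The geometry of Siegel modular varieties, arXiv:math/9810153.

\bibitem{IM} J.~N.~Iyer and S.~M\"uller-Stach, A note on the unirationality of a moduli space of double covers, arXiv:1009.4323.

\bibitem{Kan1} V.~Kanev, Hurwitz spaces of triple coverings of elliptic curves and moduli spaces of abelian threefolds, arXiv:math/0207305.

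\bibitem{Kan2} V.~Kanev, Hurwitz spaces of quadruple coverings of elliptic curves and the moduli space of abelian threefolds $\A_3(1,1,4)$, arXiv:math/0308006.

\bibitem{KL} V.~Kanev and H.~Lange, Polarization types of isogenous Prym--Tyurin varieties, arXiv:0707.0364.

\bibitem{Kaw} Y.~Kawamata, Subadjunction of log canonical divisors for a subvariety of codimension 2, {\it Contemp. Math.} {\bf 207} (1997), 79--88.

\bibitem{Kol} J.~Koll\'ar, {\it Rational curves on algebraic varieties}, Springer (1996).

\bibitem{MM} S.~Mori and S.~Mukai, The uniruledness of the moduli space of curves of genus 11, Lecture Notes in Math. {\bf 1016}, Springer (1983), 334--353.

\bibitem{MumQ} D.~Mumford, Varieties defined by quadratic equations, in {\it Questions on algebraic varieties}, Cremonese, Rome (1970), 29--100.

\bibitem{MumP} D.~Mumford, Prym varieties I, in {\it Contributions to analysis}, Academic Press (1974), 325--350.

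\bibitem{MumH} D.~Mumford, Hirzebruch's proportionality theorem in the non-compact case, {\it Invent. Math.} {\bf 42} (1977), 239--272.

\bibitem{MumK} D.~Mumford, On the Kodaira dimension of the Siegel modular variety, Lecture Notes in Math. {\bf 997}, Springer (1983), 348--375.

\bibitem{Rec} S.~Recillas, Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves, {\it Bol. Soc. Mat. Mexicana} {\bf 19} (1974), 9--13.

\bibitem{Tai} Y.-S.~Tai, On the Kodaira dimensions of moduli spaces of abelian varieties with non-principal polarizations, in {\it Abelian varieties (Egloffstein, 1993)}, de Gruyter (1995), 293--302.

\bibitem{Tsh} B.~Tshishiku, Borel's stable range for the cohomology of arithmetic groups, {\it J. Lie Theory} {\bf 29} (2019), 1093--1102.

\bibitem{Ver} A.~Verra, A short proof of the unirationality of $\A_5$, {\it Indag. Math.} {\bf 46} (1984), 339--355.

\bibitem{Wang} H.~Wang, The Kodaira dimension and minimal models of $\A_6$, arXiv:2610.40136.

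\bibitem{Yam} A.~Yamada, Precise variational formulas for abelian differentials, {\it Kodai Math. J.} {\bf 3} (1980), 114--143.

\end{thebibliography}
\end{document}
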